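\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\tr}{\operatorname{tr}}

\title{On the completeness of coherent states\\ in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\noindent
For $N\ge2$ degrees of freedom, a subsystem of coherent states can be incomplete however dense it is in phase space. This is shown to be exceptional. If an arbitrary separated set has more than $C_N\le e\sqrt N\,2^N$ points per Planck cell, then almost every volume-preserving linear image of it gives a complete system. Neither periodicity nor randomness is assumed. The proof rests on a general law: for a translation-invariant ensemble of sets, the dimension per unit volume of the span depends, almost everywhere, only on the determinant of the linear map. For several classes of nonperiodic sets the exact constant, one state per cell, is obtained.
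\end{abstract}

\noindent{\bf 1.} Discrete families of coherent states serve to expand wave functions in quantum mechanics and signals in time-frequency analysis. The first question about such a family is whether it is complete. According to a rule going back to von Neumann [1], one state per Planck cell should suffice. For one degree of freedom, Perelomov [2] and Bargmann, Butera, Girardello and Klauder [3] proved this for lattices, and any density greater than one suffices for arbitrary sets. For $N\ge2$ degrees of freedom the rule is false as it stands. The zeros of an entire function then fill a hypersurface, and there are incomplete subsystems of arbitrarily high density.

Our purpose is to show that these failures depend on a special position of the set in phase space. We prove that every sufficiently dense separated set becomes complete after almost every linear transformation of determinant one. The required spacing of the points differs from von Neumann's by a factor which is bounded independently of $N$. For several classes of nonperiodic sets we obtain his value exactly; whether it holds for all sets is left open. The group-theoretic reason for these results is discussed at the end.

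\medskip\noindent{\bf 2.} We first collect the facts that will be needed (see [2], [4]). Put $\alpha=(x+ip)/\sqrt2$ and identify $\C^N$ with $\R^{2N}$. Volume is measured in Planck cells, $dm=\pi^{-N}d^{2N}\alpha$. We write $B_R$ for the closed ball of radius $R$ about the origin and $Q$ for a cube with $m(Q)=1$.

In the Fock--Bargmann representation a state is an entire function $F$ with
\begin{equation}
\|F\|^2=\int|F(\alpha)|^2e^{-|\alpha|^2}dm<\infty,\qquad
|F(\alpha)|^2\le\|F\|^2e^{|\alpha|^2}.
\end{equation}
The scalar products of coherent states are
\begin{equation}
K(\alpha,\beta)=\langle\beta|\alpha\rangle
=e^{\alpha\cdot\bar\beta-|\alpha|^2/2-|\beta|^2/2},\qquad
|K(\alpha,\beta)|^2=e^{-|\alpha-\beta|^2}.
\end{equation}
We call a set $\Lambda$ {\em complete} if the system $\{|\alpha\rangle:\alpha\in\Lambda\}$ is complete. This means that no nonzero $F$ of finite norm vanishes on $\Lambda$. We call $\Lambda$ a {\em frame} if $\sum_{\alpha\in\Lambda}|F(\alpha)|^2e^{-|\alpha|^2}$ lies between two positive multiples of $\|F\|^2$ for all $F$.

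The displacement $F(\alpha)\mapsto F(\alpha-a)e^{\alpha\cdot\bar a-|a|^2/2}$ is unitary. On $F(\alpha)e^{-|\alpha|^2/2}$ it acts as a translation followed by multiplication by a function of modulus one.

Three results for $N=1$ will be used. Let $\Gamma$ be a translate of the square lattice with cell area $\pi/\Delta$.
\begin{itemize}
\item[(i)] There is an entire function $\sigma_\Gamma$, with simple zeros exactly on $\Gamma$, for which $|\sigma_\Gamma(z)|^2e^{-\Delta|z|^2}$ is doubly periodic [2]. We normalize the maximum of this periodic function to be one.
\item[(ii)] If $\Delta=1$, then $\Gamma$ is complete [2], [3].
\item[(iii)] A planar set with at least $(1+\varepsilon)R^2$ points in $B_R$ for all large $R$ is complete. This follows from Jensen's formula.
\end{itemize}

\medskip\noindent{\bf 3.} We turn to subsystems in any dimension. A set $\Lambda$ is {\em separated} if the distances between its points are at least some $\delta>0$. Its lower density is
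\[
d(\Lambda)=\liminf_{R\to\infty}\,\inf_a\frac{\#(\Lambda\cap(a+B_R))}{m(B_R)}.
\]
For $N=1$, a separated set is a frame exactly when $d(\Lambda)>1$ (Lyubarskii [5], Seip and Wallst\'en [6]). Hou and Yang [7] have recently described all complete planar sets.

For $N\ge2$, a frame must have $d(\Lambda)\ge1$ [8], but no density guarantees even completeness. Indeed, the product of an incomplete planar lattice with an arbitrarily fine lattice in $\C^{N-1}$ is incomplete. Sufficient density conditions are known for lattices and sets of special form [9], [10]. The closest result to ours is that of Luef and Wang [11], who proved that almost every lattice with $d>N^N/N!$ is a frame. Their argument takes place on a compact complex torus and therefore needs periodicity.

Put
\begin{equation}\label{CN}
e_N(s)=\sum_{k=0}^{N-1}\frac{s^k}{k!},\qquad
C_N=\inf_{s>0}\frac{e^s\,e_N(s)}{e^s-e_N(s)}.
\end{equation}

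{\bf Assertion 1.} {\em Let $\Lambda\subset\C^N$ be any separated set with $d(\Lambda)>C_N$. Then, for almost every $A\in SL(2N,\R)$, the system $\{|\alpha\rangle:\alpha\in A\Lambda\}$ is complete. For the same $A$, it stays complete after the removal of any subset having $o(R^{2N})$ points in $B_R$.}

\smallskip
We have $C_1=1$, and $s=5/2$ gives $C_2<5$ and $C_3<15$. The fraction in (\ref{CN}) is at most $e^{2s}N!/s^N$, so $s=N/2$ gives
\[
C_N\le e\sqrt N\,2^N.
\]
Thus a contraction of lengths by $\sqrt2+o(1)$ makes any separated set of Planck density complete in general position. For large $N$ the constant is exponentially smaller than $N^N/N!$. It cannot be less than one, since a lattice with $d<1$ is never complete.

The proof occupies the rest of this section and Sections 4 and 5. We begin by passing from a single set to an ensemble, in the spirit of Beurling's weak limits.

The $\delta$-separated sets form a compact metrizable space under local convergence. The closure of the set of translates of $\Lambda_0$ is the {\em hull} of $\Lambda_0$. An {\em ensemble} is a translation-invariant probability measure on this space. Its density is $D=\E\,\#(\Lambda\cap Q)$. Every ensemble on the hull of $\Lambda_0$ has $D\ge d(\Lambda_0)$.

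Let $G$ be the group of real $2N\times2N$ matrices with positive determinant. For $A\in G$, let $H_A\subset L^2(dm)$ consist of the functions
\[
f(y)=F(Ay)e^{-|Ay|^2/2},\qquad \|F\|<\infty.
\]
Its reproducing kernel is $\det A\cdot K(Ay,Ay')$. Let $Z_A=Z_A(\Lambda)$ be the subspace of functions vanishing on $\Lambda$, and put
\begin{equation}
b(A,\Lambda,y)=\sup\{|f(y)|^2:f\in Z_A,\ \|f\|\le1\},\qquad
h(A)=\E\,b(A,\Lambda,0).
\end{equation}
We have $b(A,\Lambda,y)=b(A,\Lambda-y,0)\le\det A$. Hence $h(A)=0$ if and only if $A\Lambda$ is almost surely complete. By Montel's theorem and Fatou's lemma, $b(A,\Lambda,0)$ is upper semicontinuous in $(A,\Lambda)$. Therefore $h$ is upper semicontinuous too.

\smallskip
{\bf Lemma 1.} {\em Let $v_1>1$. Suppose that every ergodic ensemble on the hull of $\Lambda_0$ has $h(A)=0$ for almost all $A$ with $\det A<v_1$. Then the conclusion of Assertion 1 holds for $\Lambda_0$.}

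\smallskip
{\em Proof.} Take the distribution of $\Lambda_0-y$, with $y$ uniform in $B_R$, and pass to a weak limit along a sequence $R_j\to\infty$. This gives an ensemble on the hull, which does not change if a subset with $o(R^{2N})$ points in $B_R$ is removed from $\Lambda_0$. Let $h$ refer to this ensemble. By ergodic decomposition and Fubini's theorem, for almost every $A\in SL(2N,\R)$ there is $t>1$ with $h(tA)=0$. Fix such $A$ and $t$, and write $t^2=1+2\varepsilon$.

Suppose that $F$, with $\|F\|=1$, vanishes on $A\Lambda_1$, where $\Lambda_1$ is what remains of $\Lambda_0$. We apply the Alexandrov--Bakelman--Pucci argument to
\[
u(\alpha)=\log|F(\alpha)|^2-|\alpha|^2\le0.
\]
For $a\in B_R$, the function $u(\alpha)-\varepsilon|\alpha-a|^2$ attains its maximum at some point $z$. Let $W_R$ be the compact set of all such $z$. Comparison with a fixed point where $F\ne0$ shows that $W_R\subset B_{2R+C}$.

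Near $z$ the function $u$ is smooth, and $a=z-\nabla u(z)/(2\varepsilon)$. The Hessian of $u$ at $z$ is at most $2\varepsilon$ and has trace $-4N$, so its norm is bounded in terms of $N$ and $\varepsilon$. The map $z\mapsto a$ thus has bounded Jacobian on $W_R$ and covers $B_R$. Consequently $m(W_R)\ge cR^{2N}$ with $c>0$.

The function $F_z(\alpha)=F(\alpha)e^{\varepsilon\alpha\cdot(\bar z+\bar a)}$ vanishes on $A\Lambda_1$, and
\[
\log|F_z(\alpha)|^2-t^2|\alpha|^2
=u(\alpha)-\varepsilon|\alpha-a|^2-\varepsilon|\alpha-z|^2+\mbox{const}.
\]
Hence
\[
|F_z(\alpha)|^2e^{-t^2|\alpha|^2}\le|F_z(z)|^2e^{-t^2|z|^2}e^{-\varepsilon|\alpha-z|^2}.
\]
Integrating, we find $b(tA,\Lambda_1,A^{-1}z)\ge\varepsilon^N$ for $z\in W_R$. The mean of $b(tA,\Lambda_1,\cdot)$ over $B_R$ therefore stays away from zero as $R\to\infty$. Upper semicontinuity gives $h(tA)>0$, a contradiction. $\square$

\medskip\noindent{\bf 4.} We now fix an ensemble and study how $h$ depends on $A$. The appropriate notion is the Murray--von Neumann dimension. It was applied to lattices by Rieffel [12], and we need it in the form due to Connes [13].

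We allow the sample $\Lambda$ to be supplemented by finitely many independent, uniformly translated lattices. Consider bounded random operators between spaces $L^2(dm)$ or $\ell^2(\Gamma)$, where $\Gamma$ is a discrete set that moves with the sample. Such an operator is {\em stationary} if translating the sample only conjugates it by the translation and multiplies it, on either side, by functions of modulus one. All operators below are stationary, because they are compatible with displacements.

If the projection $P_W$ onto a random subspace $W$ is stationary, put
\[
\dim W=\E\tr(\chi_QP_W\chi_Q),
\]
where $\chi_Q$ is multiplication by the indicator of $Q$. This dimension is monotone in $W$. We have $\dim H_A=\det A$ and $\dim Z_A=h(A)$, while $\dim\ell^2(\Gamma)$ is the density of $\Gamma$. For every stationary operator $T$,
\begin{equation}\label{dim}
\dim(\ker T)^\perp=\dim\overline{\operatorname{ran}T}.
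\end{equation}
Indeed, let $U$ be the partial isometry in the polar decomposition of $T$, and tile the space by translates $Q_i$ of $Q$, $i\in\Z^{2N}$. The quantity $\E\|\chi_{Q_i}U\chi_{Q_j}\|_{HS}^2$ depends only on $i-j$. Summing it over $i$ gives the left side of (\ref{dim}), and summing it over $j$ gives the right side.

Let $R_A:H_A\to\ell^2(\Lambda)$ be the restriction operator, which is bounded since $\Lambda$ is separated. By (\ref{dim}), the closure of its range has dimension
\[
r(A)=\det A-h(A)\le D.
\]
This is the dimension per unit volume of the span of our coherent states. Up to a positive factor, $R_AR_A^*$ is the Gram matrix $\mathcal K_A=(K(A\lambda,A\lambda'))_{\lambda,\lambda'\in\Lambda}$. Hence
\begin{equation}\label{nu}
r(A)=\nu_A((0,\infty)),\qquad\mbox{where}\quad
\int g\,d\nu_A=\E\tr\bigl(\chi_Q\,g(\mathcal K_A)\bigr).
\end{equation}
Let $\mathcal K_{A,n}$ be the submatrix indexed by $\Lambda\cap nQ$. Its norm is bounded uniformly in $n$ and $\Lambda$, and locally uniformly in $A$. Its mean eigenvalue counting measure, divided by $n^{2N}$, tends weakly to $\nu_A$. Indeed, by the Gaussian decay in (2), the moments of the two measures differ only by boundary terms.

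We prove two inequalities for $r$. The first concerns symplectic maps: for every $A\in G$,
\begin{equation}\label{sp}
r(SA)\ge r(A)\quad\mbox{for almost every }S\in Sp(2N,\R).
\end{equation}
Let $\tau=\tau'+i\tau''$ range over the Siegel half-space of symmetric $N\times N$ matrices with $\tau''>0$, and put
\[
S_\tau(x,p)=\bigl((\tau'')^{1/2}x,\ (\tau'')^{-1/2}(p-\tau'x)\bigr).
\]
The map $(U,\tau)\mapsto US_\tau$, $U\in U(N)$, is a diffeomorphism onto $Sp(2N,\R)$, and $U$ does not change the Gram matrix. So it is enough to consider $S_\tau$. The wave functions
\[
\psi_{\tau,x,p}(q)=\pi^{-N/4}\exp\Bigl(\frac i2(q-x)\cdot\tau(q-x)+ip\cdot q\Bigr),
\qquad (x,p)\in A(\Lambda\cap nQ),
\]
are holomorphic in $\tau$ as vectors of $L^2(\R^N)$. Remove the common factor $e^{iq\cdot\tau'q/2}$ and take $(\tau'')^{1/2}q$ as the new variable. They then become, up to phases, the coherent states at the points $S_\tau(x,p)$. Their Gram matrix therefore has the same eigenvalues as $(\det\tau'')^{-1/2}\mathcal K_{S_\tau A,n}$.

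Fix $0<\varepsilon<1$, and let $k=k(\Lambda,n)$ be the number of eigenvalues of $\mathcal K_{A,n}$ exceeding $\varepsilon$. Let $\Pi_n(\tau)$ be the product of the $k$ largest eigenvalues of the Gram matrix of the $\psi_{\tau,x,p}$. It is the squared norm of the $k$th exterior power of a holomorphic operator function. Hence
\[
u_n(\tau)=n^{-2N}\E\log\Pi_n(\tau)
\]
is plurisubharmonic. The $u_n$ are locally uniformly bounded above, and $u_n(iI)\ge D\log\varepsilon$. Subharmonic functions with these two properties on a connected domain are bounded in $L^1_{\rm loc}$ [14, Theorem 3.2.12]. By Fatou's lemma, $u_n(\tau)\to-\infty$ is therefore possible only on a null set.

Suppose now that $\gamma=\nu_A((\varepsilon,\infty))-r(S_\tau A)>0$. For $0<\eta<1$, let $k'$ be the number of eigenvalues of $\mathcal K_{S_\tau A,n}$ that are at least $\eta$. Then $\Pi_n(\tau)\le C^k\eta^{k-k'}$ with $C=C(A,\tau)\ge1$. Weak convergence gives $\liminf n^{-2N}\E(k-k')\ge\gamma$, so
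\[
\limsup_{n\to\infty}u_n(\tau)\le D\log C+\gamma\log\eta.
\]
Since $\eta$ is arbitrary, $u_n(\tau)\to-\infty$. Thus $r(S_\tau A)\ge\nu_A((\varepsilon,\infty))$ for almost every $\tau$. Letting $\varepsilon\to0$ proves (\ref{sp}).

The second inequality concerns complex dilations. Let $J$ be the projection of $\C^N$ onto the $\alpha_1$ plane, and let $A'=e^{tJ}A$ with $t>0$. Then
\begin{equation}\label{mon}
h(A')\ge h(A),\qquad r(A')\ge r(A).
\end{equation}
To see this, put $\Delta=e^{2t}-1$ and take a uniformly translated square lattice $\Gamma$ with cell area $\pi/\Delta$, independent of $\Lambda$. Let $T$ be multiplication by $\sigma_\Gamma(\alpha_1)e^{-\Delta|\alpha_1|^2/2}$, where $\alpha=Ay$. By (i), $T$ is a bounded injection of $H_A$ into $H_{A'}$. It maps $Z_A$ into $Z_{A'}$, so (\ref{dim}) gives the first inequality. Almost surely the multiplier has no zero on $\Lambda$. Then $R_{A'}T$ has kernel $Z_A$, and (\ref{dim}) gives the second.

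The same argument applies to each coordinate. Hence $h$ and $r$ are nondecreasing on every ray $\{tA:t>0\}$. Their sum is continuous, so both are continuous on rays.

We now combine (\ref{sp}) and (\ref{mon}). Let
\[
\mathcal S=\{T\in G:\ r(TA)\ge r(A)\mbox{ for almost every }A\in G\}.
\]
This is a semigroup. It is closed, since $r$ is locally bounded and translations are continuous in $L^1_{\rm loc}(G)$. By (\ref{sp}) and Fubini's theorem it contains almost all symplectic matrices, and hence all of them. By (\ref{mon}) it contains $e^{tJ}$ for $t\ge0$.

We claim that $\mathcal S\supset SL(2N,\R)$. For $N=1$ this group is symplectic, so let $N\ge2$. Define matrices $X$ and $Y$, zero on the remaining coordinates, by
\[
X(x_1,p_1,x_2,p_2)=(0,p_2,x_1,0),\qquad
Y(x_1,p_1,x_2,p_2)=(0,-p_2,x_1,0).
\]
The maps $e^{nY}=1+nY$ are symplectic, being the flow of the Hamiltonian $x_1p_2$. Direct multiplication gives $e^{nY}Je^{-nY}=J+nX$. Therefore
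\begin{equation}\label{maut}
e^{nY}e^{(t/n)J}e^{-nY}=\exp\Bigl(tX+\frac tnJ\Bigr)\longrightarrow e^{tX},
\qquad |n|\to\infty.
\end{equation}
Choosing $n$ of the same sign as $t$, we find that $e^{tX}\in\mathcal S$ for every real $t$. So $\mathcal S$ contains $e^{tX}e^{tY}$, which is the shear $x_2\mapsto x_2+2tx_1$.

Every shear has the form $y\mapsto y+\omega(e',y)e$ with $\omega(e',e)=0$, where $\omega$ is the symplectic form. It is symplectic if $e'$ is proportional to $e$. Otherwise, by Witt's theorem, it is conjugate under $Sp(2N,\R)$ to the shear just found. The shears generate $SL(2N,\R)$, and the claim follows.

Applying the claim to $T$ and $T^{-1}$, we get $r(TA)=r(A)$ almost everywhere for each $T\in SL(2N,\R)$. By Fubini's theorem, $h(A)=\varphi(\det A)$ almost everywhere for some function $\varphi$. Restricting to a suitable ray, we may take $\varphi$ continuous and nondecreasing. Upper semicontinuity of $h$ then gives $h(A)\ge\varphi(\det A)$ at every point. We have arrived at the following law.

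\smallskip
{\bf Assertion 2.} {\em For every ensemble there is a continuous nondecreasing function $\varphi$ such that
\begin{equation}\label{law}
h(A)\ge\varphi(\det A)\quad\mbox{for all }A\in G,
\end{equation}
with equality for almost all $A$. In particular, if $A_0\Lambda$ is almost surely complete for a single $A_0\in G$, then so is $A\Lambda$ for almost every $A\in G$ with $\det A\le\det A_0$.}

\medskip\noindent{\bf 5.} Inequality (\ref{law}) can be used in two directions. Any one matrix $A$ bounds $\varphi$ from above. On the other hand, if $\varphi(v_0)>0$, then {\em every} linear image of determinant at least $v_0$ is incomplete with positive probability. In this section the ensemble is ergodic, with density $D>0$.

\smallskip
{\bf Lemma 2.} {\em For every $v>0$ we have $\varphi(v)\le v^2/(v+D)$.}

\smallskip
{\em Proof.} We average over linear maps, much as in Siegel's mean value theorem [15]. Define the pair measure $\kappa$ by
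\[
\int g\,d\kappa=\E\sum_{\lambda\in\Lambda\cap Q}\ \sum_{\lambda'\in\Lambda\setminus\{\lambda\}}g(\lambda'-\lambda).
\]
Then $\kappa(B_R)=0$ for $R<\delta$. The ergodic theorem gives $\kappa(B_R)\le(D^2+\varepsilon)m(B_R)$ for $R\ge R_0(\varepsilon)$. Put
\[
A_t=v^{1/2N}\operatorname{diag}(t^{2N-1},t^{-1},\dots,t^{-1}),\qquad
g_t(|y|)=\int_{SO(2N)}e^{-|A_tUy|^2}dU.
\]
The function $g_t$ is decreasing, $\int g_t(|y|)\,dm=1/v$, and $g_t(\delta)\to0$ as $t\to\infty$. Writing $g_t(|y|)$ as a superposition of indicators of balls, we obtain
\[
\int g_t(|y|)\,d\kappa\le\frac{D^2+\varepsilon}v+g_t(\delta)\,\kappa(B_{R_0}).
\]
Hence there are matrices $A=A_tU$ of determinant $v$ with $\int e^{-|Ay|^2}d\kappa\le D^2/v+o(1)$.

By (2), the first moment of $\nu_A$ is $D$ and the second is $D+\int e^{-|Ay|^2}d\kappa$. The Cauchy--Schwarz inequality and (\ref{nu}) give
\[
r(A)\ge\frac{D^2}{D+D^2/v}-o(1)=\frac{vD}{v+D}-o(1).
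\]
It remains to use $\varphi(v)\le h(A)=v-r(A)$. $\square$

\smallskip
{\bf Lemma 3.} {\em If $\varphi(v_0)>0$, then $\varphi(v_0e^s)\ge v_0\,(e^s-e_N(s))$ for all $s>0$.}

\smallskip
{\em Proof.} The argument imitates Newton interpolation, with $\sigma$ functions in place of linear factors. Fix $A$ with $\det A=v=v_0e^s$, use the variable $\alpha=Ay$, and let $n$ be large. For $1\le j\le N$ and $1\le l\le n$, take uniformly translated square lattices $\Gamma_{jl}\subset\C$ with cell area $n\pi$, independent of one another and of $\Lambda$. Almost surely they are disjoint. By (i), their $\sigma$ functions satisfy $|\sigma_{jl}(z)|^2\le e^{|z|^2/n}$.

Let $I$ be the set of $k\in\{1,\dots,n\}^N$ with $\prod_j\bigl((k_j-1)/n\bigr)\ge e^{-s}$, and put
\[
\Gamma_k=\Gamma_{1k_1}\times\dots\times\Gamma_{Nk_N},\qquad
\Gamma=\bigcup_{k\in I}\Gamma_k.
\]
We shall show that, almost surely, the restrictions of the functions of $Z_A$ are dense in $\ell^2(\Gamma)$.

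For $k\in I$, let $A_k$ be $A$ followed by the dilations $\alpha_j\mapsto\sqrt{(k_j-1)/n}\,\alpha_j$. Since $\det A_k\ge v_0$, inequality (\ref{law}) gives $h(A_k)>0$. By ergodicity, $Z_{A_k}\ne0$ almost surely. So there are nonzero entire functions $F$ that vanish on $A\Lambda$ and satisfy
\[
\int|F(\alpha)|^2\exp\Bigl(-\sum_j\frac{k_j-1}n|\alpha_j|^2\Bigr)dm<\infty.
\]
Their common zeros form a null set determined by $\Lambda$, and almost surely $\Gamma_k$ misses it. Given $w\in\Gamma_k$, choose such an $F$ with $F(w)\ne0$, and put
\begin{equation}
F_w(\alpha)=F(\alpha)\prod_{j=1}^N\Bigl(\frac{\sigma_{jk_j}(\alpha_j)}{\alpha_j-w_j}\prod_{l>k_j}\sigma_{jl}(\alpha_j)\Bigr).
\end{equation}
In the $j$th variable the weights add up to $\frac{k_j-1}n+\frac1n+\frac{n-k_j}n=1$. Thus $F_w$ defines an element of $Z_A$.

This function is nonzero at $w$ and vanishes on the rest of $\Gamma_k$. It also vanishes on $\Gamma_{k'}$ whenever $k'_j>k_j$ for some $j$. Apart from $w$, its restriction to $\Gamma$ is therefore supported on sets $\Gamma_{k'}$ with $\sum k'_j<\sum k_j$. By induction on $\sum k_j$, the closure of the restrictions contains every $\ell^2(\Gamma_k)$, $k\in I$.

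By (\ref{dim}), $h(A)$ is at least the density of $A^{-1}\Gamma$, which is $v\,|I|/n^N$. As $n\to\infty$, the ratio $|I|/n^N$ tends to the volume of $\{\xi\in[0,1]^N:\prod\xi_j\ge e^{-s}\}$. This is the probability that a sum of $N$ independent standard exponential variables is at most $s$, namely $1-e^{-s}e_N(s)$. Hence $h(A)\ge v_0(e^s-e_N(s))$ for all $s>0$ and all $A$ of determinant $v_0e^s$. Assertion 2 transfers the bound to $\varphi$. $\square$

\smallskip
If $\varphi(v_0)>0$, the two lemmas give
\[
v_0\,(e^s-e_N(s))\le\frac{v_0^2e^{2s}}{v_0e^s+D},
\qquad\mbox{that is,}\qquad
D\le v_0\,\frac{e^se_N(s)}{e^s-e_N(s)}
\]
for all $s>0$. Consequently
\begin{equation}
\varphi(v)=0\quad\mbox{for }v<D/C_N.
\end{equation}
Every ergodic ensemble on the hull of the set $\Lambda$ in Assertion 1 has $D\ge d(\Lambda)$. Lemma 1 therefore applies with $v_1=d(\Lambda)/C_N>1$, and Assertion 1 follows.

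\medskip\noindent{\bf 6.} When one good position of a set is known, Assertion 2 gives the exact constant.

Let $\Lambda$ be a subset of a lattice $L$. We say that it is {\em evenly distributed with density $d$} if, for each integer $q\ge1$, its part in every coset of $qL$ has density $dq^{-2N}$, uniformly with respect to the centers of the balls. Examples are the sets of $n\in\Z^{2N}$ for which $P(n)$ lies modulo one in a given interval. Here $P$ is any real polynomial with an irrational coefficient other than the constant term.

\smallskip
{\bf Assertion 3.} {\em The conclusion of Assertion 1 holds in each of the following cases:

(a) $\Lambda$ is separated and $A_0\Lambda$ is a frame for some $A_0$ with $\det A_0>1$;

(b) $\Lambda=\Lambda_1\times\dots\times\Lambda_N$, where the $\Lambda_j$ are separated planar sets with $\prod d(\Lambda_j)>1$;

(c) $\Lambda$ is an evenly distributed subset of a lattice, with density $d>1$.}

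\smallskip
The frame inequalities are invariant under translation and pass to local limits of $\delta$-separated sets. So in case (a) every ensemble on the hull has $h(A_0)=0$, and we apply Assertion 2 and Lemma 1. In case (b), rescale each factor to have lower density slightly greater than one. By [5], [6] the factors are then frames, and so is their product. This reduces (b) to (a).

In case (c), by Lemma 1 and Assertion 2, it is enough to show that $\varphi(v)=0$ for $v<d$ and every ergodic ensemble on the hull. Let $D_L$ be the density of $L$. Each sample $\Lambda$ lies in a translate $y+L$, with $y$ in a fixed cell, and
\[
\eta(n)=\chi_\Lambda(y+n)-d/D_L
\]
is a stationary random field on $L\cong\Z^{2N}$. By hypothesis its mean against any character of finite order is zero. So its spectral measure $\mu$ has no atoms at the points of finite order of the dual torus.

Put $n_k=(1,k,\dots,k^{2N-1})$. If $\xi$ has infinite order, Weyl's theorem shows that $n_k\cdot\xi$ is an integer only for a set of $k$ of density zero. By dominated convergence, we can choose $k$ so that $\mu\{\xi:n_k\cdot\xi\in\Z\}<\varepsilon$. Include $n_k$ in a basis of $L$, and let $M$ be generated by $n_k$ and one other basis vector. We call the cosets of $M$ in $y+L$ {\em rows}. By the ergodic theorem, $\eta$ has a mean $\bar\eta$ on each row, and $\E\bar\eta^2=\mu(M^\perp)<\varepsilon$.

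Choose $A\in G$, with $\det A=v$, which maps $L$ onto $\Gamma^{N-1}\times\Gamma'$ and $M$ onto $\{0\}\times\Gamma'$. Here $\Gamma$ and $\Gamma'$ are square lattices, and $\Gamma$ has cell area $\pi$. The image of a full row has planar density $D_L/v>1$, and the points of $A\Lambda$ on it have density $(d+D_L\bar\eta)/v$. Call the row {\em poor} if this last number is at most one. By Chebyshev's inequality, the union of the poor rows has density at most $\varepsilon D_L^3/(d-v)^2$.

Suppose that $F$ has finite norm and vanishes on $A\Lambda$ and on the images of all poor rows. By (iii), $F(w,\cdot)\equiv0$ for every $w$ in a translate of $\Gamma^{N-1}$. Applying (ii) to the remaining variables one at a time, we get $F=0$. Thus restriction to the poor rows is injective on $Z_A$. By (\ref{dim}) and (\ref{law}),
\[
\varphi(v)\le h(A)\le\varepsilon D_L^3/(d-v)^2.
\]
Since $\varepsilon$ is arbitrary, Assertion 3 is proved.

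\medskip\noindent{\bf 7.} It may seem surprising that $SL(2N,\R)$ enters the problem, since for $N\ge2$ it preserves neither the commutation relations nor analyticity. The former are preserved by $Sp(2N,\R)$ and the latter by $GL(N,\C)$. Each of these groups yields only an inequality, (\ref{sp}) or (\ref{mon}). Formula (\ref{maut}) shows that an arbitrarily small complex dilation, seen after a strong symplectic deformation, becomes a nonsymplectic map of finite size. Its cost in volume disappears in the limit, and the inequalities turn into an invariance.

This is a one-sided form of Mautner's phenomenon [16]. Analyticity in the Siegel parameter was used for a particular lattice in [11]. Assertion 1 itself resembles Marstrand's projection theorem [17], in which the set is also arbitrary and only a linear map is generic.

Completeness cannot be replaced by the frame property in Assertion 1. For $N\ge2$, take an incomplete lattice $L$ of large density and a sequence $A_j$ dense in a bounded open subset of $SL(2N,\R)$. Assemble $\Lambda$ from pieces of the lattices $A_j^{-1}L$, placed in spherical shells of widths tending to infinity, with unit gaps between them. Then $\Lambda$ is separated and $d(\Lambda)=d(L)$. For every $A$ in the open set, the hull of $A\Lambda$ contains $L$, so $A\Lambda$ is not a frame.

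Finally, $r\le D$ gives $\varphi(v)\ge\max(v-D,0)$ for every ensemble. If equality held for all ergodic ensembles, Assertion 1 would be true with $1$ in place of $C_N$. We have not been able to decide this.

\end{document}
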